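# Splitting the operator: a short proof of the Sawyer-type inequality for commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berra, Carena and Pradolini proved a mixed weak type inequality for commutators of Calderón–Zygmund operators with BMO functions, for weights $u\in A_1$ and $v\in A_\infty(u)$. We give a short proof that treats all orders at once and uses only textbook facts. We apply the Calderón–Zygmund splitting to the operator instead of the function, and take commutators afterwards. A separate application of the same lemma gives the inequality for all $u\in A_1$ and $v\in A_\infty$, with no loss in the logarithm.

## 1. Introduction

Cubes in $\mathbb R^n$ have sides parallel to the axes. We write $h_Q=\langle h\rangle_Q=|Q|^{-1}\int_Qh$ and $\rho(A)=\int_A\rho$. Infima of functions are essential infima. A weight is a locally integrable function that is positive almost everywhere.

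A weight $u$ is in $A_1$ if $u_Q\le C\inf_Qu$ for all cubes $Q$. For $1<p<\infty$, a weight $v$ is in $A_p(u)$ if
$$\sup_Q\Big(\frac1{u(Q)}\int_Qvu\Big)\Big(\frac1{u(Q)}\int_Qv^{-1/(p-1)}u\Big)^{p-1}<\infty .$$
The union of these classes is $A_\infty(u)$. Taking $u=1$ gives $A_p$ and $A_\infty$.

Throughout, $T$ is a Calderón–Zygmund operator. Thus $T$ is linear and bounded on $L^2$, and $TF(x)=\int K(x,y)F(y)\,dy$ for compactly supported $F\in L^2$ and a.e. $x\notin\operatorname{supp}F$. The kernel satisfies $|K(x,y)|\le C|x-y|^{-n}$ and, for some $0<\delta\le1$,
$$|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\le C\frac{|y-z|^\delta}{|x-y|^{n+\delta}}\quad\text{if }|x-y|>2|y-z|.\tag{1}$$

For a linear operator $S$, put $S_b^0=S$ and $S_b^{k+1}=[b,S_b^k]=bS_b^k-S_b^kb$. Explicitly,
$$S_b^kF=\sum_{j=0}^k\binom kj\,b^{k-j}\,S\big((-b)^jF\big).\tag{2}$$
On kernels, this operation is multiplication by $(b(x)-b(y))^k$.

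Fix an integer $m\ge0$ and let $\Phi(s)=s(1+\log^+s)^m$.

**Theorem A** (Berra–Carena–Pradolini [BCP, Theorems 1 and 2]). *Let $u\in A_1$, $v\in A_\infty(u)$ and $b\in\mathrm{BMO}$. Then for all $t>0$,*
$$uv\Big(\Big\{x:\frac{|T_b^m(fv)(x)|}{v(x)}>t\Big\}\Big)\le C\int_{\mathbb R^n}\Phi\Big(\frac{\|b\|_{\mathrm{BMO}}^m|f|}{t}\Big)uv,\tag{3}$$
*where $C$ does not depend on $f$, $b$ or $t$.*

The main theorem of [BCP] is the case $m=1$.

### Previous proofs

Mixed inequalities of this kind go back to Muckenhoupt and Wheeden and to Sawyer [S]. The case $m=0$ of Theorem A is due to Cruz-Uribe, Martell and Pérez [CMP]. The case $v=1$ is due to Pérez [P]; see also [PP]. I know of two approaches to the full theorem.

1. The proof in [BCP] decomposes $f$ into good and bad parts. The bad part loses its cancellation when it is multiplied by powers of $b-b_Q$. The resulting terms are treated by the mixed inequality for $T$ itself and by induction on $m$. The proof also uses weighted Orlicz averages and a lemma based on factorization of weights. The same decomposition is used in the later papers [BCP2, ABP].

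2. Caldarelli and Rivera-Ríos [CR] start from the sparse domination theorem for commutators. They sort the sparse cubes by the sizes of two weighted Orlicz averages, estimate each class in two ways, and sum a double series. This also gives explicit constants, which we do not pursue. See [IR] for extensions.

### What is new

Let $E$ be the operator that averages over the Calderón–Zygmund cubes. The usual decomposition is $T_b^m=T_b^mE+T_b^m(I-E)$. We use instead
$$T_b^m=(TE)_b^m+\big(T(I-E)\big)_b^m .$$
The cancellation now lies in the kernel of $T(I-E)$, which decays integrably away from the cubes. The factor $(b(x)-b(y))^m$ costs only a logarithm there. The first term satisfies an $L^q$ estimate by the Leibniz rule.

The terms that force the induction in [BCP] therefore never appear. The proof uses no previously known endpoint estimate, no Orlicz norms or maximal functions, no factorization, no extrapolation and no sparse domination. It occupies Sections 3 and 4, after the standard facts recalled in Section 2.

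The same splitting also removes the relation between the weights.

**Theorem B.** *Inequality (3) holds for all $u\in A_1$ and $v\in A_\infty$.*

For $u\in A_1$ one has $A_\infty(u)\subset A_\infty$ [CMP], so this extends Theorem A. It allows $uv$ to fail to be locally integrable, as for $u=v=|x|^{-n/2}$.

For $m=0$, Theorem B is due to Li, Ombrosi and Pérez [LOP], who use principal cubes and extrapolation. Ombrosi and Rivera-Ríos [OR] remark that no proof without extrapolation was known, even for $u,v\in A_1$. For $m=1$, the best earlier bound I know is [OR, Corollary 1]. It has $s\log^{1+1/\varepsilon}(e+s)$ in place of $\Phi(s)$, for a small $\varepsilon$ depending on the weights. To my knowledge, Theorem B is new for $m\ge1$. Its proof is in Section 5 and is not needed for Theorem A.

### Borrowed ideas

Measuring the good part in $L^q(uv^{1-q})$ and the tail in $L^1(u)$ follows [CMP, BCP]. Composing $T$ with an averaging operator is in the spirit of [DM]. Averages like the numbers $a_Q$ below occur in the sparse bounds of [LOR]. In Section 5, slicing by the level sets of $v$ comes from [S], and sorting cubes by the size of $v_Q$ comes from [LOP].

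## 2. Standard facts

By homogeneity we assume $\|b\|_{\mathrm{BMO}}=1$ and $t=1$. Implicit constants depend only on $n$, $m$, $T$, the exponents, and upper bounds for the Muckenhoupt constants involved. We use three classical results; see [D, Chapters 6 and 7].

* **Muckenhoupt weights.** If $\rho\in A_p$ with $1\le p<\infty$, then $\rho(\lambda Q)\lesssim\lambda^{np}\rho(Q)$ for $\lambda\ge1$, and $\rho(\mathbb R^n)=\infty$. Also, the reverse Hölder inequality $\langle\rho^r\rangle_Q^{1/r}\lesssim\rho_Q$ holds for some $r>1$.
* **John–Nirenberg.** There is $c=c(n)>0$ with $\langle e^{c|b-b_Q|}\rangle_Q\lesssim1$.
* **Coifman–Fefferman.** $T$ is bounded on $L^q(\sigma)$ for $1<q<\infty$ and $\sigma\in A_q$.

Let $\mathcal X$ be the space of functions with bounded support that lie in $L^p$ for every $p<\infty$. It is stable under multiplication by $b$, so (2) defines $T_b^k$ on $\mathcal X$. For each cube $Q$, define on $\mathbb R^n$ the function
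$$\beta_Q=(1+|b-b_Q|)^m .$$

We need three well-known consequences of these results, and include their proofs.

**Weighted John–Nirenberg.** Let $\rho\in A_\infty$ have reverse Hölder exponent $r$, and put $\alpha=c/r'$. Hölder's inequality gives
$$\int_Qe^{\alpha|b-b_Q|}\rho\lesssim\rho(Q),\qquad\text{hence}\qquad\int_Q\beta_Q^s\,\rho\lesssim\rho(Q)\quad(1\le s<\infty).\tag{4}$$

**Young's inequality.** For $\rho\in A_\infty$ and $h\ge0$,
$$\int_Q\beta_Q\,h\,\rho\lesssim\rho(Q)+\int_Q\Phi(h)\rho .\tag{5}$$
Indeed, where $h\le e^{\alpha|b-b_Q|/2}$ we have $\beta_Qh\lesssim e^{\alpha|b-b_Q|}$. Elsewhere $|b-b_Q|<\frac2\alpha\log h$, so $\beta_Qh\lesssim\Phi(h)$.

**The strong bound** [CRW, ABKP]. For $1<q<\infty$, $\sigma\in A_q$, $0\le k\le m$ and $H\in\mathcal X$,
$$\|T_b^kH\|_{L^q(\sigma)}\lesssim\|H\|_{L^q(\sigma)}.\tag{6}$$
Applying (4) to $\sigma$ and $\sigma^{1-q'}$ shows that $|e^{zb}|^q\sigma\in A_q$ uniformly for small complex $z$. Hence $e^{zb}Te^{-zb}$ is uniformly bounded on $L^q(\sigma)$ for such $z$. If $b$ is bounded, this operator is analytic in $z$, and its $k$th derivative at $0$ is $T_b^k$. Cauchy's estimate then gives (6). In general, use $b_N=b\min(1,N/|b|)$, whose BMO norm is at most $2$. Since $b_N^jH\to b^jH$ in $L^2$, a subsequence of $T_{b_N}^kH$ tends to $T_b^kH$ a.e., and Fatou's lemma applies.

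**Reduction.** Write
$$F=fv,\qquad J=\int\Phi(|f|)\,uv,$$
and assume $J<\infty$. For both theorems it suffices to prove
$$uv\big(\{|T_b^mF|>v\}\big)\lesssim J\qquad\text{for }F\in\mathcal X.\tag{7}$$
For general $F$, put $F_N=F\mathbf 1_{\{|x|+|F|\le N\}}$. Inequality (3) for the differences $F_N-F_{N'}$ shows that $T_b^mF_N/v$ is Cauchy in the measure $uv\,dx$. As usual, the limit defines $T_b^mF/v$, and (7) passes to the limit by Fatou's lemma. This definition agrees with (2) whenever $F,bF,\dots,b^mF\in L^p$ for some $1<p<\infty$, in particular for bounded $f$ with compact support.

## 3. The splitting lemma

Fix $F\in\mathcal X$. For every cube $Q$ put
$$a_Q=\langle\beta_Q|F|\rangle_Q,\qquad Q^*=6\sqrt n\,Q .$$

**Lemma.** *Let $\mathcal Q$ be a family of disjoint cubes with bounded union $\Omega$, and let $\Omega^*=\bigcup_{Q\in\mathcal Q}Q^*$. Then $T_b^mF=G+R$, where*
$$\int_{\mathbb R^n}|G|^q\sigma\lesssim\int_{\mathbb R^n\setminus\Omega}|F|^q\sigma+\sum_{Q\in\mathcal Q}a_Q^q\,\sigma(Q)\qquad(\sigma\in A_q,\ 1<q<\infty),\tag{8}$$
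$$\int_{\mathbb R^n\setminus\Omega^*}|R|\,\rho\lesssim\sum_{Q\in\mathcal Q}a_Q\,\rho(Q)\qquad(\rho\in A_p,\ 1\le p<1+\delta/n).\tag{9}$$

*Proof.* Define $E:\mathcal X\to\mathcal X$ by $EH=H_Q$ on each $Q\in\mathcal Q$ and $EH=H$ off $\Omega$. Set
$$G=(TE)_b^mF,\qquad R=\big(T(I-E)\big)_b^mF .$$
Both estimates use the elementary bound
$$|b(x)-b(y)|^k\le\beta_Q(x)\beta_Q(y)\qquad(0\le k\le m).\tag{10}$$

*Proof of (8).* The Leibniz rule $[b,SS']=[b,S]S'+S[b,S']$ gives
$$G=\sum_{k=0}^m\binom mk\,T_b^{m-k}\big(E_b^kF\big).$$
Each $E_b^kF$ lies in $\mathcal X$. Off $\Omega$ it equals $F$ if $k=0$ and vanishes otherwise. For $x\in Q\in\mathcal Q$, (10) gives
$$|E_b^kF(x)|=\big|\langle(b(x)-b)^kF\rangle_Q\big|\le a_Q\,\beta_Q(x).$$
Now (6) and (4) give (8).

*Proof of (9).* For $H\in\mathcal X$ we have $T(I-E)H=\sum_QT\big((H-H_Q)\mathbf 1_Q\big)$ in $L^2$. For a.e. $x\notin Q^*$,
$$T\big((H-H_Q)\mathbf 1_Q\big)(x)=\int_QK_Q(x,y)H(y)\,dy,\qquad K_Q(x,y)=K(x,y)-\langle K(x,\cdot)\rangle_Q .$$
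Let $c_Q$ and $\ell_Q$ be the centre and side length of $Q$. By (1), $|K_Q(x,y)|\lesssim\ell_Q^\delta|x-c_Q|^{-n-\delta}$ for $x\notin Q^*$ and $y\in Q$.

Take $H=F,bF,\dots,b^mF$, and pass to a subsequence of partial sums along which all these series converge a.e. By (2) and (10), for a.e. $x\notin\Omega^*$,
$$|R(x)|\le\sum_Q\int_Q|b(x)-b(y)|^m|K_Q(x,y)||F(y)|\,dy\lesssim\sum_Qa_Q\,\beta_Q(x)\Big(\frac{\ell_Q}{|x-c_Q|}\Big)^{n+\delta}.$$
Telescoping gives $|b_{2^jQ}-b_Q|\le2^nj$, so $\beta_Q\lesssim j^m\beta_{2^jQ}$ for $j\ge1$. Integrating over the sets $2^jQ\setminus2^{j-1}Q$ and using (4), we get
$$\int_{\mathbb R^n\setminus Q}\beta_Q\Big(\frac{\ell_Q}{|x-c_Q|}\Big)^{n+\delta}\rho\lesssim\sum_{j\ge1}\frac{j^m\rho(2^jQ)}{2^{j(n+\delta)}}\lesssim\rho(Q)\sum_{j\ge1}\frac{j^m}{2^{j(n+\delta-np)}}\lesssim\rho(Q).$$
This proves (9). ∎

## 4. Proof of Theorem A

**The weights.** Choose $1<q<\infty$ with $v\in A_{q'}(u)$, and put $w=uv$ and $\sigma=uv^{1-q}$. The condition $v\in A_{q'}(u)$ says exactly that
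$$w(Q)^{q-1}\sigma(Q)\lesssim u(Q)^q .\tag{11}$$
We have $\sigma^{1-q'}=u^{-q'}w$ and $w^{1-q}=u^{-q}\sigma$. Also $u^{-1}\lesssim|Q|/u(Q)$ a.e. on $Q$, because $u\in A_1$. So (11) gives $\sigma\in A_q$ and $w\in A_{q'}$. In particular, $w$ is doubling.

**The cubes.** Let $\mathcal Q$ consist of the maximal dyadic cubes with $\int_Q\Phi(|f|)w>w(Q)$. Any cube satisfying this inequality meets $\operatorname{supp}F$ and has $w(Q)<J$. Since $w$ is doubling and has infinite mass, these cubes lie in a bounded set, so maximal ones exist and $\Omega$ is bounded. Disjointness, maximality and Lebesgue's differentiation theorem give
$$\sum_{Q\in\mathcal Q}w(Q)\le J,\qquad\int_Q\Phi(|f|)w\lesssim w(Q)\ \ (Q\in\mathcal Q),\qquad|f|\le1\text{ a.e. off }\Omega .$$
For $Q\in\mathcal Q$, the $A_1$ condition and (5) yield
$$a_Q\,u(Q)=u_Q\int_Q\beta_Q|f|v\lesssim\int_Q\beta_Q|f|w\lesssim w(Q).$$
By (11), it follows that $a_Q^q\,\sigma(Q)\lesssim w(Q)$ as well.

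**Conclusion.** If $|T_b^mF|>v$, then $|G|>v/2$ or $|R|>v/2$. Chebyshev's inequality and the Lemma with $\rho=u$ give
$$\begin{aligned}
w\big(\{|T_b^mF|>v\}\big)&\le w(\Omega^*)+2^q\int_{\mathbb R^n}|G|^q\sigma+2\int_{\mathbb R^n\setminus\Omega^*}|R|\,u\\
&\lesssim\sum_{Q\in\mathcal Q}w(Q)+\int_{\mathbb R^n\setminus\Omega}|f|^qw\ \le\ 2J .
\end{aligned}$$
This is (7), and Theorem A is proved. ∎

## 5. Proof of Theorem B

Now let $u\in A_1$ and $v\in A_\infty$, and fix $q=1+\delta/(2n)$. The measure $uv\,dx$ need not be doubling. We replace it by a sequence of $A_q$ weights, one for each dyadic level of $v$. The only additional tool is the boundedness of the Hardy–Littlewood maximal operator $M$ on $L^s$ for $s>1$.

**Step 1: the weights.** Choose $p\ge2$ with $v\in A_p$. Put $\eta=1/(p-1)$ and $\theta_Q=\max(v/v_Q,\,v_Q/v)\ge1$. Jensen's inequality and the $A_p$ condition give $\langle\theta_Q^\eta\rangle_Q\lesssim1$. Let $r$ be a reverse Hölder exponent for $u$, and define
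$$\varepsilon=\eta\min(1/r',\,q-1),\qquad\psi(s)=e^{-\varepsilon|\log s|},\qquad W_k=u\,\psi(2^{-k}v)\quad(k\in\mathbb Z).$$

Given $k$ and a cube $Q$, write $\gamma=\psi(2^{-k}v_Q)$. The triangle inequality gives
$$\gamma\,\theta_Q^{-\varepsilon}u\le W_k\le\gamma\,\theta_Q^{\varepsilon}u .$$
Therefore
$$\langle W_k\rangle_Q\le\gamma\,\langle u^r\rangle_Q^{1/r}\langle\theta_Q^{\varepsilon r'}\rangle_Q^{1/r'}\lesssim\gamma\inf_Qu\tag{12}$$
and
$$\big\langle W_k^{-1/(q-1)}\big\rangle_Q^{q-1}\le\frac{\big\langle\theta_Q^{\varepsilon/(q-1)}\big\rangle_Q^{q-1}}{\gamma\inf_Qu}\lesssim\frac1{\gamma\inf_Qu}.$$
Thus $W_k\in A_q$ uniformly in $k$. Moreover, $W_k\le u$ everywhere, and $uv\le2^{k+2}W_k$ on $\{2^k<v\le2^{k+1}\}$. Hence
$$uv\big(\{|T_b^mF|>v\}\big)\le4\sum_{k\in\mathbb Z}2^k\,W_k\big(\{|T_b^mF|>2^k\}\big).\tag{13}$$

**Step 2: the Lemma at height $2^k$.** Let $\mathcal Q_k$ consist of the maximal dyadic cubes with $a_Q>2^k$. By Cauchy–Schwarz and (4), $a_Q\lesssim|Q|^{-1/2}\|F\|_2$. So maximal cubes exist, and their union is bounded because they meet $\operatorname{supp}F$. Since $a_Q\ge\langle|F|\rangle_Q$, we have $|F|\le2^k$ a.e. outside this union. If $\widehat Q$ is the dyadic parent of $Q\in\mathcal Q_k$, then $|b_Q-b_{\widehat Q}|\le2^n$, so $a_Q\lesssim a_{\widehat Q}\le2^k$.

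Apply the Lemma with $\sigma=\rho=W_k$, which is allowed because $q<1+\delta/n$. With doubling and Chebyshev's inequality, it gives
$$W_k\big(\{|T_b^mF|>2^k\}\big)\lesssim2^{-kq}\int_{\{|F|\le2^k\}}|F|^qu+\sum_{Q\in\mathcal Q_k}W_k(Q).$$
Insert this in (13). The integral terms form a geometric series and contribute at most $C\int|F|u\le CJ$.

To treat the other terms, for $l\in\mathbb Z$ let
$$\Gamma_l=\{(k,Q):\ Q\in\mathcal Q_k,\ \ 2^lv_Q\le2^k<2^{l+1}v_Q\}.$$
On $\Gamma_l$ we have $\psi(2^{-k}v_Q)\lesssim2^{-\varepsilon|l|}$. By (12),
$$uv\big(\{|T_b^mF|>v\}\big)\lesssim J+\sum_{l\in\mathbb Z}2^{-\varepsilon|l|}\sum_{(k,Q)\in\Gamma_l}2^k|Q|\inf_Qu .\tag{14}$$
It remains to show that the inner sum is at most $C(1+|l|)^mJ$.

**Step 3: summation.** Fix $l$, and let $P$ be a cube occurring in $\Gamma_l$. Then $2^lv_P<a_P$, that is,
$$v(P)<\int_P\beta_P\,2^{-l}|f|\,v .$$
Let $C_0$ be the constant in (5) for $\rho=v$, and put $h=2C_02^{-l}|f|$. Then
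$$2C_0\,v(P)<\int_P\beta_Ph\,v\le C_0\,v(P)+C_0\int_P\Phi(h)v .$$
So $v(P)\le\int_P\Phi(h)v$. Since $\Phi(ss')\le\Phi(s)\Phi(s')$, we obtain
$$2^lv(P)\lesssim(1+|l|)^m\int_P\Phi(|f|)v .\tag{15}$$

For each $k$, the cubes $Q\subset P$ with $(k,Q)\in\Gamma_l$ are disjoint, and $2^k<2^{l+1}M(v\mathbf 1_P)$ on them. Summing a geometric series at each point gives
$$\sum_{(k,Q)\in\Gamma_l,\ Q\subset P}2^k|Q|\le2^{l+2}\int_PM(v\mathbf 1_P).$$
If $s$ is a reverse Hölder exponent for $v$, the $L^s$ bound for $M$ gives $\int_PM(v\mathbf 1_P)\lesssim|P|\langle v^s\rangle_P^{1/s}\lesssim v(P)$. With (15), this yields
$$\sum_{(k,Q)\in\Gamma_l,\ Q\subset P}2^k|Q|\lesssim(1+|l|)^m\int_P\Phi(|f|)v .\tag{16}$$

Finally, let $\Gamma\subset\Gamma_l$ be finite and let $\tau>0$. Among the cubes occurring in $\Gamma$ with $\inf_Qu>\tau$, take the maximal ones. They are disjoint, and $u>\tau$ a.e. on them. Applying (16) to each of them gives
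$$\sum_{(k,Q)\in\Gamma,\ \inf_Qu>\tau}2^k|Q|\lesssim(1+|l|)^m\int_{\{u>\tau\}}\Phi(|f|)v .$$
Integrate over $\tau\in(0,\infty)$ and let $\Gamma$ exhaust $\Gamma_l$:
$$\sum_{(k,Q)\in\Gamma_l}2^k|Q|\inf_Qu\lesssim(1+|l|)^mJ .$$
Since $\sum_l2^{-\varepsilon|l|}(1+|l|)^m<\infty$, inequality (14) gives (7). ∎
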